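# How Many Tubes Does Heaven Need? A square-root law for assignment by lots

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a public lots-drawing procedure, workers and jobs are placed in ordered tubes and matched greedily as they are drawn. We determine, up to a polylogarithmic factor, how many tubes such a procedure needs under arbitrary compatibility constraints. In every market, $k$ tubes on each side can be filled so that every realization of chance yields a matching within a fraction $O(\log^5 k/\sqrt k)$ of the maximum. Conversely, in some markets with multidimensional eligibility requirements, every way of filling $k$ tubes admits a realization that loses a fraction $1/(20\sqrt k)$. A loss of at most $\varepsilon$ therefore takes $\varepsilon^{-2}$ tubes, up to logarithms, regardless of the size of the market. The tubes can be computed in expected polynomial time, and the same guarantee holds for the prioritization of high-level workers and jobs.

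## 1. Introduction

For three centuries, entry-level posts in the Chinese civil service were assigned by drawing sticks from tubes. Bó and Chen (2026) model this institution as a class of matching mechanisms. A designer distributes workers and jobs among ordered tubes. Workers are drawn tube by tube, and each receives a compatible job drawn from the first job tube that still has one. Nothing is computed during the ceremony and no match is revised, so any spectator can check that the rules were followed.

The cost of this transparency is that an early draw may use a job that a later worker needed. Bó and Chen show that two tubes on each side remove this cost when the only constraint is that workers avoid their home region and a regularity condition holds. They leave richer environments as a direction for future work. Their motivating applications, such as judges, refugees and public housing, have constraints with no such structure. Does a simple draw work well for all constraints, or must it become more elaborate as the market grows?

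We show that the number of tubes needed depends only on the tolerated loss. With $k$ tubes on each side, the designer can guarantee a fraction $1-O(\log^5k/\sqrt k)$ of the maximum number of matches, in every market and for every realization of chance (Theorem 1). The designer can also specify in advance which workers and jobs should be matched. Hence the objective of prioritizing high-levels can be met with the same accuracy, for any number of ranks (Corollary 1).

We then show that the exponent $1/2$ cannot be improved (Theorem 2). The difficult markets are natural ones: each job sets a minimum standard on each of many criteria, and a worker is eligible if he meets them all.

The construction splits a market into two parts. In the first, the tubes can force a chosen matching. In the second, there are many alternatives, and the tubes are filled so that workers displaced by one draw are absorbed by later ones. The main technical step is a theorem about partitioning regular bipartite graphs (Proposition 3).

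### 1.1. Related Literature

The closest work is Bó and Chen (2026), whose model we use. Besides the two-tube theorem, they observe that one tube per matched pair implements any maximum matching. Their Proposition 5 states that exact optimality can require arbitrarily many job tubes. We do not rely on it, because the chain market in its proof is solved by two tubes on each side, with the odd indices first. Theorem 2 shows independently that no bounded number of tubes on both sides achieves exact optimality. Boczoń and Wilson (2023) study a related public draw in football, where feasibility is instead maintained by computation during the ceremony.

In the max-min greedy matching problem, a designer orders one side of a known market and an adversary orders the other. In our terms there is one worker tube and no limit on job tubes. Cohen-Addad et al. (2016) show that no guarantee above $2/3$ is then possible. Eden, Feige and Feldman (2018) raise the trivial guarantee of $1/2$ to more than $0.51$. Theorem 1 shows that coarse control of both sides is much more powerful than complete control of one. We know of no earlier guarantee for general markets that approaches one with a number of tubes independent of market size.

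Our question also parallels work on priority service and coarse matching (Wilson, 1989; McAfee, 2002; Shao, 2016). With one-dimensional types and suitable regularity, $k$ classes lose $O(1/k^2)$ of the surplus. For arbitrary compatibility constraints and worst-case draws, we find the exponent $1/2$ in place of $2$.

Several of our tools are borrowed. The outcomes of a draw are weakly stable matchings under master lists with ties (Irving, Manlove and Scott, 2008). Lemma 1(ii) is the deletion argument of Karp, Vazirani and Vazirani (1990). We use the dependent rounding of Gandhi et al. (2006) and the Gram–Schmidt walk of Bansal et al. (2018). Goel, Kapralov and Khanna (2010) prove that matchings survive the sampling of edges by controlling cuts. We need a statement of this kind for vertices, with parameters independent of the size of the graph. To obtain it, we approximate cuts by sets with short descriptions, in the spirit of graph containers (Kleitman and Winston, 1982) and Maurey's sampling method (Pisier, 1981).

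Section 2 sets out the framework. Section 3 states the main results and proves the lower bound. Section 4 constructs the tubes, and Section 5 discusses the scope of the results.

## 2. Lots-drawing: A theoretical framework

### 2.1. Model

A **market** is a finite bipartite graph with workers $W$ on one side and jobs $J$ on the other. We write $w\sim j$ when $w$ and $j$ are compatible. Matchings use only compatible pairs, and $\nu$ is the size of a maximum matching. We write $[m]=\{1,\dots,m\}$, and $e(H)$ for the number of edges of a graph $H$.

A **design** places each worker $w$ in a tube $a(w)$ and each job $j$ in a tube $b(j)$. Tubes are numbered by integers and may be empty. A **$k$-tube design** has at most $k$ tubes on each side.

An **assignment plan** consists of a strict order on workers and, for each worker, a strict order on jobs. It represents a realization of chance. Workers are called in increasing order of $a$, with ties broken by the plan. Each takes an available compatible job with the smallest value of $b$, with ties broken by his own order. If there is no such job, he stays unmatched. An **outcome** of a design is a matching produced by some plan.

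Dividing a good matching evenly among many tubes is not enough.

**Example 1.** Take a perfect matching whose pairs form two groups of equal size. Make every worker of the first group also compatible with every job of the second. Spread each group evenly over $k$ tubes, giving partners the same tube number. In each tube, the workers of the first group may draw the jobs of the second. Half of the jobs then stay vacant, however large $k$ is. Eden, Feige and Feldman (2018) describe a similar failure of random orders.

### 2.2. Outcomes and certificates

Given a matching $\mu$, let $b_\mu(w)$ be the tube of $w$'s job and $a_\mu(j)$ the tube of $j$'s worker. Set these to $\infty$ for unmatched agents. A compatible pair $(w,j)$ **blocks** $\mu$ if $b(j)<b_\mu(w)$ and $a(w)<a_\mu(j)$.

**Lemma 1.** *Fix a design.*

*(i) The outcomes are exactly the matchings with no blocking pair.*

*(ii) If $\mu$ is an outcome after a total of $r$ workers and jobs are deleted, then the original market has an outcome of size at most $|\mu|+r$.*

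*Proof.* (i) In an outcome, $a(w)<a_\mu(j)$ means that $j$ was available at $w$'s turn. If also $w\sim j$, then $b_\mu(w)\le b(j)$.

Conversely, let $\mu$ be unblocked. Order each worker tube by increasing $b_\mu$, and let each matched worker rank his $\mu$-partner first. Suppose the workers before $w$ have been assigned as in $\mu$. Any $j\sim w$ with $b(j)<b_\mu(w)$ has $a_\mu(j)\le a(w)$, so its partner was called before $w$ and took it. Hence $w$ is also assigned as in $\mu$.

(ii) Extend the plan arbitrarily and restore the deleted agents one at a time. Suppose that one set of available jobs equals another plus at most one job. This remains true after the same worker chooses from each set. Therefore restoring a job, or a worker, adds at most one match. ∎

There are two simple ways to certify that a design performs well. A design on the members of a matching $\mu_0$ **forces** $\mu_0$ if any two distinct pairs $(w,j),(w',j')\in\mu_0$ with $w\sim j'$ satisfy
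$$a(w')<a(w)\quad\text{or}\quad b(j)<b(j').$$
If all other agents are in later tubes, induction on the turns shows that every outcome contains $\mu_0$. Designs that force vertex-disjoint matchings can be placed one after another, and they then force the union.

The second certificate leaves the outcome to chance.

**Lemma 2.** *Let $M_0,\dots,M_{R-1}$ be matchings such that $b(j)-a(w)\in\{2r,2r+1\}$ for every $(w,j)\in M_r$. Then every outcome $\mu$ satisfies $|\mu|\ge\frac1{R+1}\sum_r|M_r|$.*

*Proof.* Define the index of a pair $(w,j)$ as $\lfloor(b(j)-a(w))/2\rfloor$. A pair $(w,j)\in M_r$ does not block $\mu$. So either $w$ lies in a pair of $\mu$ of index at most $r$, or $j$ lies in one of index at least $r$. Charge $(w,j)$ to that pair. A pair of $\mu$ with index $i$ is charged through its worker at most once for each $r\ge i$, and through its job at most once for each $r\le i$. It receives at most $R+1$ charges. ∎

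## 3. Analysis of the number of tubes

### 3.1. Main Results

Throughout, $C$ denotes an absolute constant whose value may change between occurrences.

**Theorem 1.** *Let $k\ge2$ and $\varepsilon_k=C(\log k)^5/\sqrt k$. For every market and every matching $\mu^*$, there is a $k$-tube design in which every outcome has at least $(1-\varepsilon_k)|\mu^*|$ pairs whose worker and job are both matched under $\mu^*$. In particular, some $k$-tube design guarantees $(1-\varepsilon_k)\nu$ matches. The design can be found in expected time polynomial in $k$ and the size of the market.*

**Theorem 2.** *For all $k,k'\ge1$ there is a market with a perfect matching in which every design with $k$ job tubes and $k'$ worker tubes has an outcome that leaves at least a fraction $1/(20\sqrt k)$ of the jobs unfilled.*

Blocking is symmetric in workers and jobs, so Theorem 2 also holds with the two sides exchanged.

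Theorem 1 rests on two propositions, proved in Section 4. In both, $L$ is any integer above an absolute constant, and
$$K=2^L,\qquad \Delta=KL^9,\qquad \varepsilon=K^{-1/2}.$$

**Proposition 1.** *A market with a perfect matching of size $n$ contains a matching $\mu_0$ and a subgraph $H$, with no vertex in common, such that $\mu_0$ is forced by a $129L\Delta$-tube design, $H$ has maximum degree at most $\Delta$, and*
$$|\mu_0|+e(H)/\Delta\ge(1-201\varepsilon)n.$$

**Proposition 2.** *Suppose a market has at most $n$ agents on each side and contains a subgraph $H$ of maximum degree at most $\Delta$. Then some $K$-tube design guarantees $e(H)/\Delta-7\varepsilon n$ matches.*

*Proof of Theorem 1.* We may assume that $k$ is large, since otherwise the claim is vacuous for a suitable $C$. Take the largest $L$ with $130KL^{10}\le k$. Then $\varepsilon\le C(\log k)^5/\sqrt k$.

Apply Proposition 1 to the market induced on the members of $\mu^*$, with $n=|\mu^*|$. Place first the tubes that force $\mu_0$. Place next the $K$ tubes that Proposition 2 gives for the other members of $\mu^*$. Put all remaining agents in one last tube on each side. This uses at most $k$ tubes per side.

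Every outcome contains $\mu_0$. Its pairs lying entirely within the middle $K$ tubes form an unblocked matching of the market induced on those tubes. By Lemma 1 and Proposition 2, there are at least $e(H)/\Delta-7\varepsilon n$ such pairs. The total is at least $(1-208\varepsilon)n$. The running time is addressed at the end of Section 4.2. ∎

The freedom to choose $\mu^*$ lets the designer pursue other objectives at the same time.

**Corollary 1.** *(i) Under the design of Theorem 1, in every outcome, every set of workers and every set of jobs has at most $\varepsilon_k|\mu^*|$ fewer matched members than under $\mu^*$.*

*(ii) Let a lottery over maximum matchings appoint each worker $w$ with probability $p_w$. There is a lottery over $k$-tube designs whose appointment probabilities $p'_w$ satisfy $\sum_w|p'_w-p_w|\le2\varepsilon_k\nu$, however the draws are conducted.*

*Proof.* At most $\varepsilon_k|\mu^*|$ members of $\mu^*$ on each side are unmatched, which gives (i). For (ii), draw $\mu^*$ from the lottery and use its design. An outcome has at most $\nu$ pairs, so its set of appointed workers differs from that of $\mu^*$ in at most $2\varepsilon_k\nu$ elements. ∎

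Each count in Bó and Chen's definition of prioritizing high-levels is of the form in (i). Part (ii) applies, for example, to the egalitarian lottery of Bogomolnaia and Moulin (2004).

### 3.2. The source of the loss

To prove Theorem 2, we first show that one eligibility criterion that the tubes ignore causes a loss of order $1/\sqrt k$. We then show that, when there are many criteria, some criterion is in effect ignored.

Given a market $G$, let $G\times[m]$ be the market with workers $(w,s)$ and jobs $(j,s')$, where $s,s'\in[m]$. These are compatible when $w\sim j$ and $s\le s'$. A design on $G$ induces one on $G\times[m]$ that ignores the second coordinate.

**Lemma 3.** *Let $G$ have $n\ge1$ agents on each side and a design with $k$ job tubes, and let $m=100k$. The induced design on $G\times[m]$ has an outcome that leaves more than a fraction $1/(16\sqrt k)$ of each side unmatched.*

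*Proof.* We build a matching in which the matched copies of $w$ are $1,\dots,\alpha_w$ and the unmatched copies of $j$ are $1,\dots,\beta_j$. Initially $\alpha_w=0$ and $\beta_j=m$.

In round $b=1,\dots,k$, go through the workers of $G$ in tube order. While $w$ has a compatible $j$ in tube $b$ with $\beta_j>\alpha_w$, choose one with the largest $\beta_j$. Match $(w,\alpha_w+1)$ to $(j,\beta_j)$ and update both counters. When $w$ is finished, $\alpha_w\ge\beta_j$ for every compatible $j$ in tube $b$. So if $s\le s'$, either $(w,s)$ has a job in a tube no later than $b$, or $(j,s')$ has a worker in a tube no later than $a(w)$. The final matching is therefore unblocked. Let $\ell$ be its unmatched fraction.

Put $h(x)=x(m-x)$ and $\Phi=\sum_wh(\alpha_w)+\sum_jh(\beta_j)$. Initially $\Phi=0$, and at the end $\Phi\le2\ell nm^2$. Each match raises $\Phi$ by $2(\beta_j-\alpha_w-1)\ge0$.

Suppose $w$ makes $t_{wb}$ matches in round $b$ and ends the round with counter $\alpha_{wb}$. The gaps $\beta_j-\alpha_w$ at these matches are strictly decreasing positive integers, so together they raise $\Phi$ by at least $t_{wb}(t_{wb}-1)$. Since $\Phi$ never falls and $0\le h\le m^2/4$,
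$$\sum_{w,b}t_{wb}^2\le nm^2\Big(2\ell+\frac1m\Big),\qquad \sum_{w,b}h(\alpha_{wb})^2\le\frac{k\ell nm^4}{2}.$$

The function $h$ is $m$-Lipschitz on $[0,m]$. Hence the final counter of each worker satisfies
$$\frac{m^3}6-\frac{m^2}4(m-\alpha_w)\le\int_0^{\alpha_w}h\le\sum_b\Big(t_{wb}\,h(\alpha_{wb})+\frac m2t_{wb}^2\Big).$$
Sum over $w$, apply Cauchy–Schwarz and divide by $nm^3$:
$$\frac16\le\frac\ell4+\sqrt{\Big(2\ell+\frac1m\Big)\frac{k\ell}2}+\frac12\Big(2\ell+\frac1m\Big).$$
If $\ell\le1/(16\sqrt k)$, the right side is below $0.15$, a contradiction. ∎

Order $[m]^q$ coordinatewise. An **upset** is a subset closed under increasing coordinates. Write $x^{i\to s}$ for $x$ with its $i$th coordinate replaced by $s$. For $F:[m]^q\times[m]\to[0,1]$, define
$$\rho_i(F)=\max_{U\text{ upset}}\Big|\mathbb E\big[1_U(x)F(x,x_i)\big]-\mathbb E\big[1_U(x^{i\to s})F(x,s)\big]\Big|,$$
where $x$ and $s$ are uniform and independent.

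**Lemma 4.** $\sum_{i=1}^q\rho_i(F)\le m\sqrt{q\,(1+\sqrt{2mq})}$.

*Proof.* Choose a maximizing upset $U_i$ for each $i$. Fix $s$, and put
$$\chi(z)=1[z=s]-1/m,\qquad g_i(x)=1_{U_i}(x^{i\to s}),\qquad f_i(x)=\chi(x_i)g_i(x).$$
The difference defining $\rho_i(F)$ is the sum over $s$ of $\mathbb E_x[F(x,s)f_i(x)]$. By Cauchy–Schwarz,
$$\sum_i\big|\mathbb E_x[F(x,s)f_i(x)]\big|\le\Big(\sum_{i,l}|\mathbb E f_if_l|\Big)^{1/2}.$$

Let $l\ne i$, and condition on all coordinates other than $i$ and $l$. The expectation of $f_if_l$ factors as $\mathbb E[\chi(x_l)g_i]\cdot\mathbb E[\chi(x_i)g_l]$. It vanishes unless $g_i$ varies with $x_l$, and it is always at most one in absolute value. As $g_i$ is monotone with values in $\{0,1\}$, the unconditional expectation satisfies
$$|\mathbb Ef_if_l|\le m\,\mathbb E\big[g_i\cdot(1[x_l=m]-1[x_l=1])\big].$$
The variables $1[x_l=m]-1[x_l=1]$ are independent, with mean zero and variance at most $2/m$. So the sum of the right side over $l\ne i$ is at most $\sqrt{2mq}$. (This is the usual bound on the total influence of a monotone function.) Adding $\mathbb Ef_i^2\le1$ and summing over $i$, and then over $s$, proves the lemma. ∎

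*Proof of Theorem 2.* Let $m=100k$. Let $G$ have a copy of $[m]^q$ on each side, with worker $x$ compatible with job $y$ when $x\le y$. One can read $x_i$ as the worker's rank on criterion $i$, and $y_i$ as the worst rank the job accepts. The identity is a perfect matching, of size $n=m^q$.

Fix a design, and let $\tilde\mu$ be the outcome on $G\times[m]$ given by Lemma 3. For each of the $kk'$ combinations $c$ of a worker tube and a job tube, let $F_c$ and $F'_c$ be the indicators of the workers and of the jobs in the pairs of $\tilde\mu$ joining these two tubes. By Lemma 4, if $q$ is large enough in terms of $k$ and $k'$, some coordinate $i$ satisfies
$$\rho:=\sum_c\eta_c\le\frac1{320\sqrt k},\qquad\text{where }\eta_c=\rho_i(F_c)+\rho_i(F'_c).$$
Define $W_c=\{x:F_c(x,x_i)=1\}$ and $J_c=\{y:F'_c(y,y_i)=1\}$. On each side, these sets are disjoint.

Let $U$ be an upset. Then $\{(x,s):x^{i\to s}\in U\}$ is an upset of $[m]^{q+1}$, so a worker in it can be matched by $\tilde\mu$ only to a job in it. By the definition of $\rho_i$,
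$$|W_c\cap U|\le|J_c\cap U|+\eta_cn.$$
Taking $U=[m]^q$ in that definition also gives $|J_c|\le|W_c|+\eta_cn$.

The jobs compatible with a set of workers form the upset that it generates. By the deficiency form of Hall's theorem, some matching between $W_c$ and $J_c$ misses at most $\eta_cn$ workers and $2\eta_cn$ jobs. Delete the missed agents, at most $3\rho n$ in all, and let $\mu$ be the union of these matchings. Then
$$|\mu|\le\sum_c|W_c|\le\Big(1-\frac1{16\sqrt k}+\rho\Big)n.$$

Every remaining worker $x$ has $b_\mu(x)=b_{\tilde\mu}(x,x_i)$, and every remaining job $y$ has $a_\mu(y)=a_{\tilde\mu}(y,y_i)$. If $(x,y)$ blocked $\mu$, then $((x,x_i),(y,y_i))$ would block $\tilde\mu$. So $\mu$ is an outcome of the reduced market. By Lemma 1(ii), $G$ has an outcome of size at most $|\mu|+3\rho n\le(1-1/(20\sqrt k))n$. ∎

## 4. Near-optimal lots-drawing mechanisms

### 4.1. Splitting the market

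For nonnegative edge weights $y$, let $|y|$ be the total weight. The **load** of a vertex is the total weight of its edges.

*Proof of Proposition 1.* It suffices to find three vertex-disjoint objects: a matching $\mu_1$ forced by a $129\Delta$-tube design, a subgraph $H$ of maximum degree at most $\Delta$, and a matching $\mu_2$, with
$$|\mu_2|\le n/2,\qquad |\mu_1|+e(H)/\Delta+|\mu_2|\ge(1-100\varepsilon)n.\tag{1}$$
We then repeat the construction on the members of $\mu_2$, for $L$ rounds in all, and take unions. The losses add up to at most $200\varepsilon n$, and the last remainder has at most $n/K\le\varepsilon n$ pairs.

**Prices.** Maximize $|y|+(1-\varepsilon)|s|$ over edge weights $y,s\ge0$ such that $y+s$ has loads at most one and $y_e\le1/(64\Delta)$ for every edge $e$. The perfect matching shows that an optimum has $|y|+|s|\ge(1-\varepsilon)n$. Let $p_v\ge0$ be optimal dual variables for the load constraints. By dual feasibility and complementary slackness, every compatible pair satisfies:

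- $p_w+p_j\ge1-\varepsilon$, with equality if $s_{wj}>0$;
- $y_{wj}=1/(64\Delta)$ if $p_w+p_j<1$.

Call an edge *tight* if $p_w+p_j=1-\varepsilon$.

**Every matching of tight edges can be forced.** Say that two of its pairs conflict if an edge with $p_w+p_j<1$ joins them. Each vertex has at most $64\Delta$ such edges, including the edge of its own pair. So the pairs can be colored with $128\Delta$ colors, with different colors on conflicting pairs. For a pair $(w,j)$ of color $c$, set
$$a(w)=c,\qquad b(j)=c+\lfloor p_j/\varepsilon\rfloor.$$
This uses at most $129\Delta$ tubes per side.

Let $(w',j')$ be another pair, of color $c'$, with $w\sim j'$. Then $p_{j'}\ge1-\varepsilon-p_w=p_j$. If $c'<c$, then $a(w')<a(w)$. If $c'>c$, then $b(j')>b(j)$. If $c'=c$, then $p_w+p_{j'}\ge1$, so $p_{j'}\ge p_j+\varepsilon$ and again $b(j')>b(j)$.

**Rounding.** While some vertex has $y$-load strictly between $0$ and $1/8$, set the $y$-weights of its edges to zero. Call the result $y'$. Its loads $\pi_v$ are zero or at least $1/8$, and $|y-y'|\le n/4$.

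Round the fractional matching $r=s+y-y'$ as in Gandhi et al. (2006). Among the edges with fractional weight, take a cycle or, if there is none, a path between two leaves. Alternately raise and lower the weights along it by a mean-zero random amount, chosen so that weights stay in $[0,1]$ and one more becomes integral. A leaf has no other edge of positive weight, so loads stay at most one. Repeating this gives a random matching $M$ with $\Pr(e\in M)=r_e$.

Let $I_v$ indicate that $M$ leaves $v$ unmatched, and let $q_v=\mathbb EI_v\ge\pi_v$. The loads form a martingale, and each step changes at most two of them. Summing the variances of the increments gives, for all real $\alpha_v$,
$$\operatorname{Var}\Big(\sum_v\alpha_vI_v\Big)\le2\sum_v\alpha_v^2\operatorname{Var}(I_v)\le\frac12\sum_v\alpha_v^2.\tag{2}$$

Let $\mu_1$ consist of the tight edges of $M$, and $\mu_2$ of the others. Since $s$ vanishes off the tight edges, $\mathbb E|\mu_2|\le n/4$. Let $H$ have the most edges among subgraphs of maximum degree at most $\Delta$ on the vertices missed by $M$.

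**The size of $H$.** On the support of $y'$, put $z_{wj}=y'_{wj}I_wI_j/(q_wq_j)\le1/\Delta$. When $\pi_v>0$, the $z$-load of $v$ is
$$\frac{I_v}{q_v}\sum_u\frac{y'_{uv}I_u}{q_u}.$$
The sum has mean $\pi_v$, and its variance is at most $1/\Delta\le\varepsilon^2$ by (2). So the load differs from $I_v\pi_v/q_v\le1$ by at most $8\varepsilon$ in expected absolute value. It follows that $\mathbb E|z|\ge|y'|-8\varepsilon n$. Reducing weights until all loads are at most one costs at most $16\varepsilon n$ in expectation.

Multiplied by $\Delta$, the reduced weights lie in $[0,1]$ and have loads at most $\Delta$. By integrality of flows, $e(H)$ is at least their total. Hence
$$\mathbb E\big[|M|+e(H)/\Delta\big]\ge|r|+|y'|-24\varepsilon n\ge(1-25\varepsilon)n.$$
The quantity in brackets never exceeds $n$. By Markov's inequality, the two conditions in (1) fail with probability at most $1/2$ and $1/4$, respectively. So both hold with probability at least $1/4$. ∎

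### 4.2. Filling the remaining tubes

To use Lemma 2, we need large matchings at many different distances between tubes. Given labels $a$ and $b$ with values in $\mathbb Z_K$, let $H_\theta$ be the subgraph of $H$ formed by the edges with $b(j)-a(w)\in\{\theta,\theta+1\}$ modulo $K$.

**Proposition 3.** *Let $H$ be a simple $\Delta$-regular bipartite graph with $N$ vertices on each side. One can sample labels $a,b$ in polynomial time so that, for each $\theta\in\mathbb Z_K$, with probability at least $1-3/K$ the graph $H_\theta$ has a matching of size at least $(1-CL^3/K)N\ge(1-\varepsilon)N$.*

We prove this in Section 4.3.

*Proof of Proposition 2.* Add isolated vertices so that both sides have $n\ge1$ agents, and take $K^2$ disjoint copies of $H$. Each side now has $n'=K^2n$ vertices. The degrees on each side fall short of $\Delta$ by a total of $\Delta r$, where $r=n'-K^2e(H)/\Delta$.

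Add $u=\lceil r\rceil+\Delta$ artificial vertices to each side. Supply the missing edges of the original jobs, one job at a time, by cycling through the artificial workers. Then supply the missing edges of all workers, original and artificial, by cycling through the artificial jobs. The second stage adds exactly $\Delta u$ edges. Since $u\ge\Delta$, the result is simple and $\Delta$-regular. It has $N=n'+u\le3n'$ vertices per side.

Let $R=\lfloor\sqrt K\rfloor$. With probability at least $1/2$, the conclusion of Proposition 3 holds for all of $\theta=0,2,\dots,2R-2$. Remove from these $R$ matchings the pairs with an artificial member. Since $\Delta+1\le\varepsilon n'$, each keeps at least
$$(1-\varepsilon)N-2u\ge K^2\big(e(H)/\Delta-4\varepsilon n\big)$$
pairs.

Add one uniformly random element of $\mathbb Z_K$ to all labels, and read the labels as integers in $\{0,\dots,K-1\}$. A given pair has $b(j)<a(w)$ with probability at most $2R/K\le2\varepsilon$. Discard such pairs. For some shift and some copy of $H$, we obtain $R$ matchings as in Lemma 2 with average size at least $e(H)/\Delta-6\varepsilon n$. Use the labels of that copy as the design. Since $1/(R+1)\le\varepsilon$, Lemma 2 completes the proof. ∎

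The whole construction uses linear programming, flows, greedy coloring and the two sampling procedures. Each randomized stage succeeds with constant probability, and its success can be checked by a flow computation. This gives the running time in Theorem 1.

### 4.3. Balanced labels

This subsection proves Proposition 3. The difficulty is that the degrees in $H_\theta$ are only polylogarithmic in $K$, while the unmatched fraction must be close to $1/K$. Let $A$ and $B$ be the two sides of $H$, and let $N_H(v)$ denote a neighborhood. Note that $N\ge\Delta$.

We use the following theorem.

**Gram–Schmidt walk** (Bansal, Dadush, Garg and Lovett, 2018). *Given vectors $v_i$ of Euclidean norm at most one, one can sample signs $\xi_i\in\{-1,1\}$ in polynomial time such that $\mathbb E\exp\langle z,\sum_i\xi_iv_i\rangle\le\exp(20\|z\|^2)$ for every vector $z$.*

**Step 1: The labels.** Each worker starts with the interval $\{0,\dots,K-1\}$, which is halved in each of $L$ rounds. In a round, apply the Gram–Schmidt walk independently to each group of workers holding the same interval. Worker $w$ is given the unit vector
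$$2^{-1/2}\big(1_{\{w\}},\ \Delta^{-1/2}1_{N_H(w)}\big)\in\mathbb R^A\times\mathbb R^B.$$
The sign $\xi_w$ determines which half he keeps, and his final point is $a(w)$. Construct $b$ in the same way, independently of $a$.

For $g:B\times\mathbb Z_K\to[0,1]$, let $\mathrm{TV}(g)=\sum_{j,t}|g(j,t+1)-g(j,t)|$.

**Lemma 5.** *Let $f:A\times\mathbb Z_K\to[0,1]$, $Z=\sum_wf(w,a(w))$ and $\bar Z=K^{-1}\sum_{w,t}f(w,t)$. For $0<\gamma\le1$ and $\tau>0$,*
$$\Pr\big(|Z-\bar Z|>\gamma\sigma+160L\tau/\gamma\big)\le2e^{-\tau}$$
*in each of the following cases:*

*(i) $\sigma=\bar Z$;*

*(ii) $f(w,t)=\Delta^{-1}\sum_{j\in N_H(w)}g(j,t)$, with $g$ as above, and $\sigma=\mathrm{TV}(g)/\Delta$.*

*The same holds with the two sides exchanged.*

*Proof.* It suffices to prove $\mathbb Ee^{\lambda(Z-\bar Z)}\le e^{160L\lambda^2\sigma}$ for $|\lambda|\le1/(160L)$, and then take $\lambda=\pm\gamma/(160L)$.

Let $Z_i$ be the sum over $w$ of the average of $f(w,\cdot)$ on $w$'s interval after round $i$. Then $Z_0=\bar Z$ and $Z_L=Z$. Also $Z_i-Z_{i-1}=\sum_w\xi_w\alpha_w$, where $\alpha_w$ is half the difference between the averages on the two halves.

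(i) The number $|\alpha_w|$ is at most the average on the whole interval, which is at most one. So $\sum_w\alpha_w^2\le Z_{i-1}$. The first block of coordinates gives
$$\mathbb E[e^{\lambda Z_i}\mid\text{earlier rounds}]\le e^{(\lambda+40\lambda^2)Z_{i-1}}$$
for every real $\lambda$. Starting from $|\lambda|\le1/(160L)$, the first $L$ iterates of $x\mapsto x+40x^2$ stay within $160L\lambda^2\le|\lambda|$ of $\lambda$. The claim follows.

(ii) For an interval $I$, let $\beta_{I,j}$ be half the difference between the averages of $g(j,\cdot)$ on its two halves. Workers holding $I$ have $\alpha_w=\Delta^{-1}\sum_{j\in N_H(w)}\beta_{I,j}$. In each round, $\sum_{I,j}\beta_{I,j}^2\le\mathrm{TV}(g)$. By the second block of coordinates, each round contributes a factor of at most $\exp(40\lambda^2\mathrm{TV}(g)/\Delta)$. ∎

**Step 2: The graph $H_\theta$ as a sample.** Fix $\theta$. Let $\Gamma$ have vertex set $V=V_A\cup V_B$, where $V_A=A\times\mathbb Z_K$ and $V_B=B\times\mathbb Z_K$. Join $(w,t)$ to $(j,t+\theta)$ and $(j,t+\theta+1)$ whenever $wj$ is an edge of $H$. Then $\Gamma$ is regular of degree $D=2\Delta$, and $H_\theta$ is its subgraph induced on
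$$S=\{(w,a(w)):w\in A\}\cup\{(j,b(j)):j\in B\}.$$
Let $d=D/K=2L^9$. With adjacency now taken in $\Gamma$, define
$$Pf(x)=\frac1D\sum_{y\sim x}f(y),\qquad Qf(x)=\frac1d\sum_{y\sim x,\ y\in S}f(y),$$
$$\langle f\rangle=\frac1K\sum_{x\in V}f(x),\qquad\langle f\rangle_S=\sum_{x\in S}f(x).$$
For $f$ supported on one side, Lemma 5 bounds $|\langle f\rangle_S-\langle f\rangle|$.

For $X\subseteq V$, let $\partial^+X$ be the number of edges between $V_A\cap X$ and $V_B\setminus X$, divided by $DK$. Define $\partial^-X$ likewise for the edges between $V_A\setminus X$ and $V_B\cap X$, and put $\partial X=\partial^+X+\partial^-X$. Define $\partial_S^\pm X$ and $\partial_SX$ by counting only edges within $S$ and dividing by $d$ instead. We record three facts.

- **(F1)** $\langle1_{X\cap V_A}\rangle-\langle1_{X\cap V_B}\rangle=\partial^+X-\partial^-X$.
- **(F2)** On each side, $K^{-1}\sum_x|1_X(x)-P1_X(x)|=\partial X$.
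- **(F3)** On each side, $P1_X$ has the form in Lemma 5(ii), with $\mathrm{TV}(g)\le2K\partial X$.

The first two follow from regularity. For the third, on $V_A$ take $g(j,t)=\frac12(1_X(j,t+\theta)+1_X(j,t+\theta+1))$. If $X$ separates $(j,s)$ from $(j,s+1)$, it cuts each of the $\Delta$ two-edge paths between them. All these paths are edge-disjoint, so there are at most $DK\partial X/\Delta$ such separations. The side $V_B$ is symmetric.

The failure of (F1) in the sample is measured by
$$\operatorname{err}(X)=|X\cap S\cap V_A|-|X\cap S\cap V_B|-\partial_S^+X+\partial_S^-X.$$
Counting edges by their endpoints gives
$$\operatorname{err}(X)=\sum_{x\in X\cap S\cap V_A}(1-Q1(x))-\sum_{x\in X\cap S\cap V_B}(1-Q1(x)).\tag{3}$$
We will bound this error first for sets with short descriptions, and then for all sets.

**Step 3: The good event.** Call $x\in V$ *irregular* if $|Q1(x)-1|>1/L$, and *regular* otherwise. Apply Lemma 5(i) to the indicator of the neighborhood of $x$, with $\gamma=1/(2L)$ and $\tau=L^6/320$. It shows that $x$ is irregular with probability at most $K^{-10}$. With probability at least $1-2/K$, there are then at most $N/K^8$ irregular vertices. Since $Q1\le K$ and $D\le K^2$, in that case
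$$\#\{x:x\text{ is irregular or has an irregular neighbor}\}\le\frac NK,\qquad\sum_{x\text{ irregular}}(1+Q1(x))\le\frac NK.\tag{4}$$

A **box** is a set $N_H(v)\times I$, where $v\in A\cup B$ and $I$ is a cyclic interval of $\mathbb Z_K$. Every neighborhood in $\Gamma$ is a box. A set $Y\subseteq V$ has **complexity at most $c$** if $Y=\{f\ge1/2\}$, where $f$ is a sum of at most $c$ functions of the form $\pm L^{-3}1_{\text{box}}$, with repetitions allowed.

From now on $c$ is an integer with $c\ge N/K$. There are at most $4NK^2$ signed boxes, so there are at most $\binom{4NK^2+c}{c}\le e^{CLc}$ sets of complexity at most $c$. Likewise, there are at most $e^{CLc}$ sets $F\subseteq V$ with $|F|\le c$.

For such $Y$ and $F$, put $U=Y\cap V_A$ and $U'=V_B\setminus Y$, and let $n_F(x)$ be the number of neighbors of $x$ in $F$. Consider the restrictions to each side of the functions
$$(1_Y-P1_Y)_+,\quad(1_Y-P1_Y)_-,\quad P1_Y,\quad1_UP1_{U'},\quad\tfrac12\,1_{U'}\min(Q1_U,2),\quad\tfrac1L\,1_Y\min(n_F,L).$$
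Apply Lemma 5(ii) to the third and Lemma 5(i) to the others, for both $\gamma=1/L$ and $\gamma=1/20$. The fifth function depends only on $a$ and is supported on $V_B$, so the lemma applies to it conditionally on $a$.

Take $\tau=CLc$ with $C$ large enough. By a union bound over $Y$, $F$ and $c$, all these estimates hold simultaneously with probability at least $1-1/K$. Assume from now on that they hold, together with (4). This event has probability at least $1-3/K$.

**Lemma 6.** *If $Y$ has complexity at most $c$, then:*

*(i) $\partial Y\le2\partial_SY+CL^3c$ and $|\operatorname{err}(Y)|\le C\partial_SY/L+CL^3c$;*

*(ii) at most $CL^3c$ vertices $x\in S$ have $|Q1_Y(x)-P1_Y(x)|>1/10$.*

*Proof.* (i) Use $\gamma=1/L$, and write $\approx$ for equality up to $C\partial Y/L+CL^3c$. The estimates for the first three functions, with (F2) and (F3), give $|Y\cap S\cap V_A|\approx\langle1_{Y\cap V_A}\rangle$, and the same for $V_B$.

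Let $f=1_{U'}\min(Q1_U,2)$. Then
$$\partial^+Y=\langle1_UP1_{U'}\rangle\approx\langle1_UP1_{U'}\rangle_S=\langle1_{U'}Q1_U\rangle\approx\langle f\rangle\approx\langle f\rangle_S\approx\langle1_{U'}Q1_U\rangle_S=\partial_S^+Y.$$
The equalities count edges. The first and third approximations are the estimates for the fourth and fifth functions, and the other two follow from (4).

We include in the good event the fourth and fifth functions with $V\setminus Y$ in place of $Y$, which does not affect the union bound. The same chain then gives $\partial^-Y\approx\partial_S^-Y$. Thus $\partial Y\approx\partial_SY$, which is the first claim because $L$ is large. By (F1), $\operatorname{err}(Y)\approx0$, which gives the second.

(ii) By (4), it suffices to bound the set $E$ of such vertices that lie on a given side, deviate with a given sign, and have no irregular neighbor.

Select each member of $E$ independently with probability $1/d$. Discard a selected vertex if one of its neighbors has at least $L$ other selected neighbors. A regular vertex has at most $2d$ neighbors in $S$, so a selected vertex is discarded with probability at most $D\,2^L/L!\le1/2$. Hence there is a set $F\subseteq E$ with $|F|\ge|E|/(2d)$ and $n_F\le L$ everywhere.

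Take $F'\subseteq F$ with $|F'|=\min(|F|,c)$, and let $f=1_Yn_{F'}/L$. Then $\langle f\rangle\le d|F'|/L$, and
$$|\langle f\rangle_S-\langle f\rangle|=\frac dL\Big|\sum_{x\in F'}\big(Q1_Y(x)-P1_Y(x)\big)\Big|\ge\frac{d|F'|}{10L}.$$
The estimate with $\gamma=1/20$ bounds the left side by $d|F'|/(20L)+CL^2c$. So $|F'|\le CL^3c/d<c$. Therefore $F'=F$ and $|E|\le CL^3c$. ∎

**Step 4: Every set is close to a simple one.**

**Lemma 7.** *For every $X\subseteq V$, there are $c\ge N/K$ and a set $Y$ of complexity at most $c$ such that $\delta=|S\cap(X\triangle Y)|$ satisfies*
$$\delta+L^4c\le C\big(\partial_SX+L^4N/K\big).$$

*Proof.* Write $\beta=\partial_SX$, and choose $(Y,c)$ to minimize $\delta+L^4c$. Such pairs exist, since the empty set has complexity zero. By (4) and Lemma 6(i),
$$\partial_SY\le\beta+2\delta+N/K,\qquad\partial Y\le C(\beta+\delta+L^3c).\tag{5}$$
We construct a competitor $(Y',c')$ by approximating the function
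$$f=P1_Y+Q(1_X-1_Y).$$

*Writing $f$ in terms of boxes.* On each side, take $g$ from (F3). For $t\in\{0,\dots,K-1\}$, let $t_i$ be $t$ rounded down to a multiple of $2^{L-i}$. Then
$$g(v,t)=g(v,0)+\sum_{i=1}^L\big(g(v,t_i)-g(v,t_{i-1})\big).$$
The $i$th summand is constant on each dyadic interval of length $2^{L-i}$. The absolute values of these constants, summed over the intervals and over $v$, total at most $\mathrm{TV}(g)$. This expresses $P1_Y$ as a combination of indicators of boxes. The function $Q(1_X-1_Y)$ is a combination of $\delta$ indicators of neighborhoods, with coefficients $\pm1/d$.

Together these give $f=\sum_\iota\lambda_\iota1_{R_\iota}$, with boxes $R_\iota$ and $|\lambda_\iota|\le1/d$. At every regular $x$ we have $\sum_\iota|\lambda_\iota|1_{R_\iota}(x)\le L+3$. Moreover, by (F3) and (5),
$$\sum_\iota|\lambda_\iota|\le\frac{2N+4LK\partial Y}{\Delta}+\frac\delta d\le\frac{C(\beta+\delta+L^3c)}{L^8}.$$

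*Sampling the boxes.* Keep each term independently with probability $L^3|\lambda_\iota|$, and give it the coefficient $L^{-3}\operatorname{sign}(\lambda_\iota)$. The resulting sum $\hat f$ has mean $f$. At a regular vertex, its variance is at most $(L+3)/L^3$ and its terms are bounded by $L^{-3}$. By Bernstein's inequality, $|\hat f-f|>1/10$ there with probability at most $K^{-3}$.

By Markov's inequality, some realization has at most $C(\beta+\delta+L^3c)/L^5$ terms and satisfies $|\hat f-f|\le1/10$ at all but $N/K$ regular vertices of $S$. The set $Y'=\{\hat f\ge1/2\}$ then has complexity at most some $c'\ge N/K$ with
$$L^4c'\le2L^4N/K+C(\beta+\delta+L^3c)/L.$$

*Counting the disagreements.* We have $f=Q1_X+(P1_Y-Q1_Y)$. A regular $x\in S$ with $|Q1_X(x)-1_X(x)|>1/5$ has at least $d/10$ neighbors in $S$ from which $X$ separates it. So there are at most $20\beta$ such vertices.

Exclude these, the irregular vertices, the exceptions in Lemma 6(ii), and the exceptions in the sampling. At every other $x\in S$,
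$$|\hat f(x)-1_X(x)|\le\tfrac15+\tfrac1{10}+\tfrac1{10}<\tfrac12.$$
Hence $\delta'=|S\cap(X\triangle Y')|\le20\beta+CL^3c$. By minimality,
$$\delta+L^4c\le\delta'+L^4c'\le C\beta+2L^4N/K+\frac CL(\delta+L^4c).$$
Since $L$ is large, the last term can be absorbed into the left side. ∎

**Step 5: Hall's condition.** Let $T\subseteq S\cap V_A$, and let $T'$ be its set of neighbors in $S$. Put $X=T\cup T'$ and $\beta=\partial_SX$. Then $\partial_S^+X=0$ and $\partial_S^-X=\beta$, so
$$\operatorname{err}(X)=|T|-|T'|+\beta.$$
Take $Y$, $c$ and $\delta$ from Lemma 7. By (3) and (4), $|\operatorname{err}(X)-\operatorname{err}(Y)|\le\delta/L+N/K$. Together with Lemma 6(i), (5) and Lemma 7, this gives
$$|\operatorname{err}(X)|\le\frac CL(\beta+\delta+L^4c)\le\frac CL\Big(\beta+\frac{L^4N}K\Big)\le\beta+\frac{CL^3N}K.$$
Therefore $|T|-|T'|\le CL^3N/K$ for every $T$. By the deficiency form of Hall's theorem, $H_\theta$ has a matching that misses at most $CL^3N/K$ workers. This proves Proposition 3, and with it Theorem 1. ∎

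## 5. Discussion

Theorems 1 and 2 show that, for small $\varepsilon$, the number of tubes needed to guarantee a loss of at most $\varepsilon$ in all markets is at least of order $\varepsilon^{-2}$ and at most of order $\varepsilon^{-2}\log^{10}(1/\varepsilon)$. Neither the size of the market nor the form of its constraints enters these bounds.

The guarantee can be audited. The designer can publish the forced matching and the matchings used in Lemma 2, and anyone can check them against the tube numbers and the compatibility list. Because the guarantee covers every assignment plan, it also survives a rigged draw, or workers who choose for themselves within a tube.

The results have three limitations. First, the upper bound is asymptotic. Its constants are large, and we do not know whether the logarithmic factor is necessary. Second, the designs may separate identical agents, so they need not be anonymous in Bó and Chen's sense. Permuting identical agents by a public lottery restores equal treatment ex ante without changing the guarantee on the number of matches. Third, Theorem 2 concerns the worst realization of chance, which is the criterion Bó and Chen use. The optimal rate for the expected loss under uniform draws remains open.
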